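\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of nonuniform $\ell_1$ recovery\\with Minkowski partial Fourier matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\begin{abstract}
Clum and Mixon~\cite{ClumM:19} showed that $\ell_1$ minimization stably recovers a fixed $s$-sparse signal in $\mathbb{C}^N$ with probability at least $1-\epsilon$ from its Fourier coefficients at the $L$-fold sums of $O_L(s^{1/L}\log^4(N/\epsilon))$ random frequencies.
We give a short proof of their theorem whose only concentration tool is the scalar Bernstein inequality.
The same proof reduces $\log^4(N/\epsilon)$ to $\log(2s)\log(N/\epsilon)$ and removes the assumption that $N$ is prime.
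\end{abstract}

\section{Introduction}

Call $x\in\mathbb{C}^N$ \textbf{$s$-sparse} when its support has size $s$ or less.
The theory of \textbf{compressed sensing}, which began with the 2006 papers of Cand\`{e}s, Romberg and Tao~\cite{CandesRT:06} and Donoho~\cite{Donoho:06}, recovers such a vector from $m=s\operatorname{polylog}N$ linear measurements $Ax$ by minimizing the $\ell_1$ norm over all vectors that fit the data.
The usual choices of $A$ are random.
Deterministic constructions lag behind; for example, the recent explicit restricted isometries of K\"{u}mmerle and Mixon~\cite{KummerleM:26} reach sparsity $s=m^{2/3-o(1)}$.
This raises the question of how much randomness is needed.
We consider the question for \textbf{nonuniform} guarantees, in which the signal is fixed before the matrix is drawn.

In 2014, H\"{u}gel, Rauhut and Strohmer~\cite{HugelRS:14} proved a nonuniform guarantee for a remote sensing matrix whose $n^2$ rows are generated by only $n$ random variables.
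In 2019, Clum and Mixon~\cite{ClumM:19} built on this work by drawing frequencies $b_1,\ldots,b_n$ at random and sampling the discrete Fourier transform at all $n^L$ sums $b_{i_1}+\cdots+b_{i_L}$.
For prime $N$, they showed that $n\geq C_Ls^{1/L}\log^4(N/\epsilon)$ suffices for stable recovery with probability at least $1-\epsilon$.
Thus, $s\operatorname{polylog}(N/\epsilon)$ measurements can be generated from $s^{1/L}\operatorname{polylog}(N/\epsilon)$ random bits.

Their proof is the only one we know of, and it has two substantial parts.
The first bounds the singular values of a column submatrix of $A$ by combining a decoupling theorem for Banach space--valued $U$-statistics, inclusion--exclusion over set partitions, and repeated use of the matrix Bernstein inequality.
The second expands a dual certificate in a Neumann series and bounds high moments of its terms by counting solutions to linear systems.
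These parts and a coherence bound are then passed to a recovery criterion from~\cite{HugelRS:14}.

In this paper, we replace all of this with three short steps.
First, if each of the $L$ summands comes from its own block of frequencies, then sampling a function on the sumset amounts to $L$ independent rounds of averaging, and the scalar Bernstein inequality controls each round (Section~3).
Second, the resulting $\ell_\infty$ estimate is enough for recovery: we apply the golfing scheme to every modulation of the sign pattern of $x$, and Parseval's identity takes the place of a singular value bound (Section~4).
Third, $A$ contains many row submatrices with this block structure, and averaging over them transfers the guarantee to $A$ (Section~2).
No decoupling theorem is needed, since the rows with a repeated index can simply be ignored.

Several of these ingredients are borrowed.
The golfing scheme is due to Gross~\cite{Gross:11}, and Cand\`{e}s and Plan~\cite{CandesP:11} adapted it to sparse vectors.
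Recht~\cite{Recht:11} used it, with an $\ell_\infty$ contraction, to remove decoupling and moment calculations from matrix completion; the arguments in~\cite{CandesP:11,Gross:11,Recht:11} also use an operator norm estimate.
Nakos, Song and Wang~\cite{NakosSW:19} shrink an $\ell_\infty$ residual with fresh Fourier samples in a different recovery algorithm.
The case $L=1$ of our $\ell_\infty$ estimate is essentially Lemma~3.2 of Kunis and Rauhut~\cite{KunisR:08}.
The idea of exposing one block at a time while tracking both a norm and a variance appears, for matrices, in Lemma~9 of~\cite{ClumM:19}.
Finally, averaging over permutations is Hoeffding's device for $U$-statistics~\cite{Hoeffding:63}.

Our proof requires $n$ to be of order $L^2s^{1/L}\log(2s)\log(N/\epsilon)$.
It applies to every $N\geq2$, which confirms the suspicion in~\cite{ClumM:19} that primality is unnecessary.
As noted in~\cite{ClumM:19}, the methods of~\cite{HugelRS:14} avoid the factor $\log(2s)$ when $L=2$, and we leave open whether it can be avoided for every $L$.

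\section{Main result}

Write $[n]:=\{1,\ldots,n\}$, $\mathbb{Z}_N:=\mathbb{Z}/N\mathbb{Z}$ and $e_N(t):=\exp(2\pi i t/N)$, and index the coordinates of $\mathbb{C}^N$ by $\mathbb{Z}_N$.
For $T\subseteq\mathbb{Z}_N$, the vector $x_T\in\mathbb{C}^N$ agrees with $x$ on $T$ and vanishes elsewhere.
We write $x_s$ for $x_T$ when $T$ indexes $s$ entries of $x$ of largest modulus, with ties broken arbitrarily.

\begin{definition}
Let $b_i$ and $c_i^{(\ell)}$ denote independent, uniformly distributed elements of $\mathbb{Z}_N$.
The \textbf{Minkowski partial Fourier matrix}~\cite{ClumM:19} with parameters $(N,n,L)$ is given by
\[
A_{(i_1,\ldots,i_L),t}:=n^{-L/2}\cdot e_N\big((b_{i_1}+\cdots+b_{i_L})t\big),
\qquad
i_1,\ldots,i_L\in[n],
\quad
t\in\mathbb{Z}_N.
\]
The \textbf{decoupled matrix} with parameters $(N,r,L)$ is given by
\[
B_{(i_1,\ldots,i_L),t}:=r^{-L/2}\cdot e_N\big((c^{(1)}_{i_1}+\cdots+c^{(L)}_{i_L})t\big),
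\qquad
i_1,\ldots,i_L\in[r],
\quad
t\in\mathbb{Z}_N.
\]
\end{definition}

We sense with $A$, and $B$ appears only in the analysis.
The signal is estimated from noisy data $y$ by the program
\begin{equation}
\label{eq.program}
\text{minimize}
\quad
\|z\|_1
\quad
\text{subject to}
\quad
\|Az-y\|_2\leq\eta.
\end{equation}

\begin{theorem}[main result]
\label{thm.main}
There is an absolute constant $C>0$ with the following property.
Consider integers $L\geq1$, $N\geq2$ and $s\in[N]$, along with $\epsilon\in(0,1)$, and let $A$ be the Minkowski partial Fourier matrix with parameters $(N,n,L)$, where
\begin{equation}
\label{eq.n}
n\geq CL^2s^{1/L}\log(2s)\log(N/\epsilon).
\end{equation}
For each $x\in\mathbb{C}^N$, it holds with probability at least $1-\epsilon$ that whenever $y=Ax+e$ with $\|e\|_2\leq\eta$, every minimizer $\hat{x}$ of \eqref{eq.program} obeys
\[
\|\hat{x}-x\|_2\leq 24\sqrt{s}\cdot\eta+5\|x-x_s\|_1.
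\]
\end{theorem}

Since $\log(2s)\leq2\log(N/\epsilon)$ and $\log(N/\epsilon)\geq\log2$, the right-hand side of \eqref{eq.n} is at most $5CL^2s^{1/L}\log^4(N/\epsilon)$.
Hence, Theorem~\ref{thm.main} contains the main result of~\cite{ClumM:19}, whose error bound is $25(\sqrt{s}\cdot\eta+\|x-x_s\|_1)$, with $C_L=5CL^2$.

We need just one property of the decoupled matrix.
Call a random matrix $B$ with $N$ columns \textbf{$(s,p)$-accurate} if each fixed $s$-sparse $z\in\mathbb{C}^N$ satisfies
\[
\mathbb{P}\big\{\|z-B^*Bz\|_\infty>\tfrac{1}{4}\|z\|_\infty\big\}\leq p.
\]
The next two lemmas are proved in Sections~3 and~4, respectively.

\begin{lemma}
\label{lem.accurate}
Given $s\in[N]$, put $q:=(16s)^{1/L}$.
The decoupled matrix with parameters $(N,r,L)$ is $(s,p)$-accurate for $p=8LN^2\exp(-r/(5q))$.
\end{lemma}

\begin{lemma}
\label{lem.golf}
Let $B_1,\ldots,B_J$ be independent $(s,p)$-accurate matrices, where $s\in[N]$ and $4^J\geq6\sqrt{s}$, and fix $x\in\mathbb{C}^N$.
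With probability at least $1-NJp$, every $h\in\mathbb{C}^N$ with $\|x+h\|_1\leq\|x\|_1$ satisfies
\begin{equation}
\label{eq.golf}
\|h\|_2\leq18\sqrt{s}\sum_{k=1}^J4^{-k}\|B_kh\|_2+5\|x-x_s\|_1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
With $q$ and $p$ as in Lemma~\ref{lem.accurate}, select
\[
J:=\lceil\log_4(6\sqrt{s})\rceil,
\qquad
r:=\lceil5q\log(16JLN^3/\epsilon)\rceil,
\]
so that $NJp\leq\epsilon/2$.
Since $J\leq N$, we have $16JLN^3/\epsilon\leq(N/\epsilon)^{8L}$, and so $r\leq48qL\log(N/\epsilon)$.
Also, $J\leq4\log(2s)$ and $q\leq16s^{1/L}$.
Thus, \eqref{eq.n} with $C=3072$ gives $n\geq JLr$ and $n\geq L^2$.

Given a permutation $\rho$ of $[n]$, cut the list $b_{\rho(1)},\ldots,b_{\rho(JLr)}$ into $J$ consecutive groups, each consisting of $L$ blocks of length $r$.
Let $B_k^\rho$ be the decoupled matrix for which $c_1^{(\ell)},\ldots,c_r^{(\ell)}$ is the $\ell$-th block of the $k$-th group.
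Say $\rho$ is \textbf{good} if $B_1^\rho,\ldots,B_J^\rho$ satisfy \eqref{eq.golf} for all $h$ with $\|x+h\|_1\leq\|x\|_1$.
For each fixed $\rho$, these matrices are independent, and so Lemmas~\ref{lem.accurate} and~\ref{lem.golf} show that $\rho$ fails to be good with probability at most $\epsilon/2$.
Applying Markov's inequality to the fraction of permutations that fail, we find that with probability at least $1-\epsilon$, at least half of all permutations are good.
Fix an outcome in this event.

Put $h:=\hat{x}-x$.
Since $x$ is feasible in \eqref{eq.program}, we have $\|x+h\|_1\leq\|x\|_1$ and $\|Ah\|_2\leq2\eta$.
Let $\mathcal{D}\subseteq[n]^L$ consist of the tuples with distinct entries, and note that $|\mathcal{D}|\geq n^L-\binom{L}{2}n^{L-1}\geq n^L/2$.
Each of the $r^L$ rows of $B_k^\rho$ is $(n/r)^{L/2}$ times a row of $A$, and the index of that row of $A$ is uniformly distributed over $\mathcal{D}$ as $\rho$ ranges over all permutations.
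Therefore, for each $k\in[J]$,
\[
\frac{1}{n!}\sum_\rho\|B_k^\rho h\|_2^2
=\frac{n^L}{|\mathcal{D}|}\sum_{\mathcal{I}\in\mathcal{D}}|(Ah)_{\mathcal{I}}|^2
\leq2\|Ah\|_2^2
\leq8\eta^2.
\]
The average of $\|B_k^\rho h\|_2^2$ over good $\rho$ is then at most $16\eta^2$, and by Cauchy--Schwarz, the average of $\|B_k^\rho h\|_2$ over good $\rho$ is at most $4\eta$.
Averaging \eqref{eq.golf} over good $\rho$ now gives
\[
\|h\|_2
\leq18\sqrt{s}\cdot\tfrac{1}{3}\cdot4\eta+5\|x-x_s\|_1
=24\sqrt{s}\cdot\eta+5\|x-x_s\|_1.
\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem.accurate}}

We start with the one result that we quote without proof.

\begin{proposition}[Bernstein, Lemma~2.2.9 in~\cite{VaartW:96}]
\label{prop.bernstein}
If $Y_1,\ldots,Y_r$ are independent real random variables of mean zero with $|Y_i|\leq K$ and $\mathbb{E}Y_i^2\leq V$, then for all $\lambda>0$,
\[
\mathbb{P}\bigg\{\bigg|\sum_{i=1}^rY_i\bigg|>\lambda\bigg\}
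\leq2\exp\bigg(-\frac{\lambda^2}{2rV+\frac{2}{3}K\lambda}\bigg).
\]
\end{proposition}

Suppose $X_1,\ldots,X_r$ are independent complex random variables of mean zero with $|X_i|\leq K$ and $\mathbb{E}|X_i|^2\leq K$.
Applying Proposition~\ref{prop.bernstein} to the real and imaginary parts with $\lambda=r\tau/\sqrt{2}$ gives
\begin{equation}
\label{eq.bernstein}
\mathbb{P}\bigg\{\bigg|\frac{1}{r}\sum_{i=1}^rX_i\bigg|>\tau\bigg\}
\leq4\exp\bigg(-\frac{r\tau^2}{K(4+\tau)}\bigg),
\qquad
\tau>0.
\end{equation}
Accordingly, we call a function $g\colon\mathbb{Z}_N\to\mathbb{C}$ \textbf{$K$-small} if
\[
\sum_{a\in\mathbb{Z}_N}g(a)=0,
\qquad
\max_{a\in\mathbb{Z}_N}|g(a)|\leq K,
\qquad
\frac{1}{N}\sum_{a\in\mathbb{Z}_N}|g(a)|^2\leq K.
\]
The point of this definition is that averaging random translates improves both bounds by the same factor.

\begin{lemma}
\label{lem.average}
Suppose $g$ is $K$-small and $1\leq q\leq K$, and draw $c_1,\ldots,c_r$ independently and uniformly from $\mathbb{Z}_N$.
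With probability at least $1-8N\exp(-r/(5q))$, the function $\tilde{g}(a):=\frac{1}{r}\sum_{i=1}^rg(a+c_i)$ is $(K/q)$-small.
\end{lemma}

\begin{proof}
Put $\varphi(t):=\frac{1}{r}\sum_{i=1}^re_N(c_it)$.
For $a\in\mathbb{Z}_N$, apply \eqref{eq.bernstein} to $X_i=g(a+c_i)$ with $\tau=K/q\geq1$.
For nonzero $t\in\mathbb{Z}_N$, apply \eqref{eq.bernstein} to $X_i=e_N(c_it)$ with $1$ in place of $K$ and $\tau=q^{-1/2}\leq1$.
In both cases, the right-hand side of \eqref{eq.bernstein} is at most $4\exp(-r/(5q))$.
By the union bound, it holds with the claimed probability that
\[
\max_a|\tilde{g}(a)|\leq K/q
\qquad
\text{and}
\qquad
\max_{t\neq0}|\varphi(t)|^2\leq1/q.
\]
Since $g$ has mean zero, we may expand $g(a)=\sum_{t\neq0}\gamma_te_N(at)$, and then $\tilde{g}(a)=\sum_{t\neq0}\gamma_t\varphi(t)e_N(at)$.
Thus, $\tilde{g}$ has mean zero, and by Parseval's identity, its mean square is $\sum_{t\neq0}|\gamma_t\varphi(t)|^2\leq K/q$.
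\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.accurate}]
Let $z$ be $s$-sparse.
We may assume $z\neq0$ and rescale so that $\|z\|_\infty=4$.
Fix $u\in\mathbb{Z}_N$, and define
\[
g_0(a):=\sum_{t\neq u}z_te_N(a(t-u)),
\qquad
g_\ell(a):=\frac{1}{r}\sum_{i=1}^rg_{\ell-1}(a+c_i^{(\ell)}),
\qquad
\ell\in[L].
\]
Since $B$ has unit-norm columns, unwinding this recursion gives
\[
g_L(0)
=\frac{1}{r^L}\sum_{i_1,\ldots,i_L\in[r]}\sum_{t\neq u}z_te_N\big((c_{i_1}^{(1)}+\cdots+c_{i_L}^{(L)})(t-u)\big)
=(B^*Bz-z)_u.
\]
The function $g_0$ has mean zero, modulus at most $4s$, and mean square at most $\|z\|_2^2\leq16s$, and so it is $q^L$-small.
Next, $g_{\ell-1}$ is determined by the first $\ell-1$ blocks of frequencies.
Conditionally on these blocks, if $g_{\ell-1}$ is $q^{L-\ell+1}$-small, then by Lemma~\ref{lem.average}, $g_\ell$ is $q^{L-\ell}$-small except with probability at most $8N\exp(-r/(5q))$.
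Hence, except with probability at most $8LN\exp(-r/(5q))$, the function $g_L$ is $1$-small, and in particular $|g_L(0)|\leq1=\|z\|_\infty/4$.
A union bound over $u$ finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem.golf}}

We first bound $\|h\|_2$ in terms of the inner products between $h$ and $N$ fixed vectors, and then we bound these inner products by golfing.

\begin{proof}[Proof of Lemma~\ref{lem.golf}]
Take $T$ of size $s$ with $x_T=x_s$, and put $\sigma:=\|x_{T^c}\|_1=\|x-x_s\|_1$.
Select $\xi\in\mathbb{C}^N$ supported on $T$ such that $|\xi_t|=1$ and $x_t=|x_t|\xi_t$ for every $t\in T$.
For $a\in\mathbb{Z}_N$, define the modulation $\xi^{(a)}$ by $\xi^{(a)}_t:=e_N(at)\xi_t$.
Given any $h$ with $\|x+h\|_1\leq\|x\|_1$, put
\[
M:=\max_{a\in\mathbb{Z}_N}|h^*\xi^{(a)}|.
\]
By Parseval's identity, $\|h_T\|_2^2=\frac{1}{N}\sum_a|h^*\xi^{(a)}|^2\leq M^2$.
In addition,
\[
\|x_T\|_1+\sigma
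\geq\|x+h\|_1
\geq|\xi^*(x+h)|+\|h_{T^c}\|_1-\sigma
\geq\|x_T\|_1-M+\|h_{T^c}\|_1-\sigma.
\]
In summary,
\begin{equation}
\label{eq.M}
\|h_T\|_2\leq M,
\qquad
\|h_{T^c}\|_1\leq M+2\sigma.
\end{equation}

It remains to bound $M$.
For each $a\in\mathbb{Z}_N$, define the vectors
\[
z_0:=\xi^{(a)},
\qquad
w_k:=z_{k-1}-B_k^*B_kz_{k-1},
\qquad
z_k:=(w_k)_T,
\qquad
k\in[J].
\]
The vector $z_{k-1}$ is $s$-sparse and independent of $B_k$, and so $\|w_k\|_\infty\leq\|z_{k-1}\|_\infty/4$ with probability at least $1-p$.
We restrict to the event that this holds for every $a$ and $k$.
This event has probability at least $1-NJp$ and does not depend on $h$.
By induction, $\|z_k\|_\infty\leq\|w_k\|_\infty\leq4^{-k}$, and consequently,
\[
\|B_kz_{k-1}\|_2^2
=z_{k-1}^*(z_{k-1}-w_k)
\leq s\cdot4^{1-k}\cdot(4^{1-k}+4^{-k})
\leq\big(\tfrac{9}{2}\sqrt{s}\cdot4^{-k}\big)^2.
\]
Summing the identity $z_{k-1}-z_k=B_k^*B_kz_{k-1}+(w_k)_{T^c}$ over $k$ gives
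\[
\xi^{(a)}=\sum_{k=1}^JB_k^*B_kz_{k-1}+\sum_{k=1}^J(w_k)_{T^c}+z_J.
\]
The second sum is supported on $T^c$ with entries of modulus at most $1/3$, while $z_J$ is supported on $T$ with $\|z_J\|_2\leq\sqrt{s}\cdot4^{-J}\leq1/6$.
Put $D:=\sqrt{s}\sum_{k=1}^J4^{-k}\|B_kh\|_2$.
We take the inner product with $h$, maximize over $a$, and apply \eqref{eq.M} to get
\[
M
\leq\tfrac{9}{2}D+\tfrac{1}{3}\|h_{T^c}\|_1+\tfrac{1}{6}\|h_T\|_2
\leq\tfrac{9}{2}D+\tfrac{1}{2}M+\tfrac{2}{3}\sigma.
\]
Thus, $M\leq9D+\frac{4}{3}\sigma$, and a final application of \eqref{eq.M} gives
\[
\|h\|_2
\leq\|h_T\|_2+\|h_{T^c}\|_1
\leq2M+2\sigma
\leq18D+5\sigma.
\qedhere
\]
\end{proof}

\begin{thebibliography}{WW}

\bibitem{CandesP:11}
E.\ J.\ Cand\`{e}s, Y.\ Plan,
A probabilistic and RIPless theory of compressed sensing,
IEEE Trans.\ Inform.\ Theory 57 (2011) 7235--7254.

\bibitem{CandesRT:06}
E.\ J.\ Cand\`{e}s, J.\ Romberg, T.\ Tao,
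Robust uncertainty principles:\ Exact signal reconstruction from highly incomplete frequency information,
IEEE Trans.\ Inform.\ Theory 52 (2006) 489--509.

\bibitem{ClumM:19}
C.\ Clum, D.\ G.\ Mixon,
Derandomized compressed sensing with nonuniform guarantees for $\ell_1$ recovery,
arXiv:1912.12045

\bibitem{Donoho:06}
D.\ L.\ Donoho,
Compressed sensing,
IEEE Trans.\ Inform.\ Theory 52 (2006) 1289--1306.

\bibitem{Gross:11}
D.\ Gross,
Recovering low-rank matrices from few coefficients in any basis,
IEEE Trans.\ Inform.\ Theory 57 (2011) 1548--1566.

\bibitem{Hoeffding:63}
W.\ Hoeffding,
Probability inequalities for sums of bounded random variables,
J.\ Amer.\ Statist.\ Assoc.\ 58 (1963) 13--30.

\bibitem{HugelRS:14}
M.\ H\"{u}gel, H.\ Rauhut, T.\ Strohmer,
Remote sensing via $\ell_1$-minimization,
Found.\ Comput.\ Math.\ 14 (2014) 115--150.

\bibitem{KummerleM:26}
C.\ K\"{u}mmerle, D.\ G.\ Mixon,
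Explicit restricted isometries with $k=m^{2/3-o(1)}$,
arXiv:2611.14475

\bibitem{KunisR:08}
S.\ Kunis, H.\ Rauhut,
Random sampling of sparse trigonometric polynomials II:\ Orthogonal matching pursuit versus basis pursuit,
arXiv:math/0604429

\bibitem{NakosSW:19}
V.\ Nakos, Z.\ Song, Z.\ Wang,
(Nearly) sample-optimal sparse Fourier transform in any dimension; RIPless and filterless,
arXiv:1909.11123

\bibitem{Recht:11}
B.\ Recht,
A simpler approach to matrix completion,
J.\ Mach.\ Learn.\ Res.\ 12 (2011) 3413--3430.

\bibitem{VaartW:96}
A.\ W.\ van der Vaart, J.\ A.\ Wellner,
Weak Convergence and Empirical Processes,
Springer, 1996.

\end{thebibliography}
\end{document}
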